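\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\tail}{\operatorname{Tail}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[Harnack's inequality for arbitrary stable kernels]{Harnack's inequality for nondivergence parabolic equations with arbitrary stable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Harnack inequality without time lag for global solutions of parabolic equations in nondivergence form, driven by stable operators with measurable coefficients. The spectral measure may be singular, in which case the inequality can fail for solutions in a ball. We show that a family of stable operators has this property if and only if its spectral measures are uniformly comparable. We also obtain a differential Harnack inequality for nonlocal Isaacs equations.
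\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with Harnack's inequality for the equation
\begin{equation}\label{maineq}
\partial_t u(x,t)=\L u(x,t)\quad\text{in }\R^n\times(t_1,t_2],
\end{equation}
where
\[
\L u(x,t)=\int_{\R^n}\big(u(x+h,t)+u(x-h,t)-2u(x,t)\big)\,a(x,t,h)\,\nu(dh).
\]
Here $\nu$ is a symmetric stable L\'evy measure of order $2s\in(0,2)$, given in polar coordinates $h=r\theta$ by
\[
\nu(dh)=r^{-1-2s}\,dr\,\sigma(d\theta).
\]
The \emph{spectral measure} $\sigma$ is a finite, even measure on $S^{n-1}$ that is not supported in a hyperplane through the origin. The coefficient $a$ is measurable and satisfies $\Lambda^{-1}\le a\le\Lambda$. We assume one of the following conditions.
\begin{itemize}
\item[(H1)] $a(x,t,h)$ depends on $h$ only through $h/|h|$.
\item[(H2)] $\sigma$ has a nonzero absolutely continuous part.
\end{itemize}
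Under (H1) the spectral measure is arbitrary, and the model example is
\begin{equation}\label{axes}
\partial_tu+\sum_{i=1}^na_i(x,t)(-\partial_{x_i}^2)^su=0,\qquad \Lambda^{-1}\le a_i\le\Lambda.
\end{equation}
Under (H2) the coefficient is arbitrary, and the class of Caffarelli and Silvestre \cite{CS} is included.

\subsection{Notation}

We put $\alpha=2s$ and
\[
D_hu(x)=u(x+h)-u(x),\qquad \Delta_hu(x)=u(x+h)+u(x-h)-2u(x).
\]
Let $\A$ be the set of Borel functions $a(h)$ with values in $[\Lambda^{-1},\Lambda]$. When working under (H1), we keep in $\A$ only those that are homogeneous of degree zero. Set
\[
L_au=\int_{\R^n}\Delta_hu\;a(h)\,\nu(dh),\qquad M^+u=\sup_{a\in\A}L_au,\qquad M^-u=\inf_{a\in\A}L_au.
\]
By a \emph{solution} we mean a viscosity solution of the two inequalities
\begin{equation}\label{extremal}
M^-u\le\partial_tu\le M^+u,
\end{equation}
see Section \ref{visc}. This covers \eqref{maineq} as well as fully nonlinear equations. Solutions, subsolutions and supersolutions are understood to be continuous on the closed strip $\R^n\times[t_1,t_2]$ and to satisfy
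\begin{equation}\label{growth}
\sup_{x,t}\,(1+|x|)^{-\beta}|u(x,t)|<\infty\quad\text{for some }\beta\in[0,\alpha).
\end{equation}
No estimate will depend on $\beta$ or on this supremum.

When $\nu$ is singular, a distant point may only be reachable in several jumps. Our tail therefore involves the $n$-fold convolution of the large jumps.

\begin{definition}\label{def_tail}
Let $N=n(1+\alpha)$ and
\[
\pi(dh)=(1+r)^{-1-\alpha}dr\,\sigma(d\theta),\qquad \omega(x)=(1+|x|^2)^{-N/2},\qquad w=\omega*\pi^{*n}.
\]
The tail of $v$ with respect to $x_0,r,t$ is
\[
\tail(v;x_0,r,t)=\int_{\R^n}\Big(\sup_{B_r(x_0+ry)}|v(\cdot,t)|\Big)\,w(y)\,dy.
\]
\end{definition}

For uniform $\sigma$ the weight $w$ is comparable to $(1+|y|)^{-n-\alpha}$, and for \eqref{axes} it is comparable to $\prod_i(1+|y_i|)^{-1-\alpha}$. If $v(\cdot,t)=0$ in $B_R(x_0)$ and $R\ge2r$, the tail is at most $C(r/R)^\alpha\sup|v(\cdot,t)|$.

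We write $Q_r(x_0,t_0)=B_r(x_0)\times[t_0-r^\alpha,t_0]$. The positive and negative parts of $v$ are $v_\pm$, and $|\mu|$ is the mass of a measure $\mu$. The letters $C$ and $c$ stand for positive constants that depend only on $n,s,\Lambda,\sigma$.

\subsection{Main results and overview of related literature}

In the first theorem the supremum and the infimum are taken over the same cylinder, and the solution may change sign.

\begin{theorem}[Harnack inequality]\label{Harnack}
Assume \textup{(H1)} or \textup{(H2)}. Let $u$ be a solution in $\R^n\times(t_0-2r^\alpha,t_0]$ and let $Q=Q_r(x_0,t_0)$. Then
\begin{equation}\label{Hsigned}
\sup_Q|u|\le C\Big(\inf_Qu_++\tail(u_-;x_0,r,t_0-2r^\alpha)\Big).
\end{equation}
In particular, if $u\ge0$, then
\begin{equation}\label{Hpos}
\sup_Qu\le C\inf_Qu.
\end{equation}
In this case we also have, for all $(x,t)\in Q$ and $\tau\in[t_0-r^\alpha,t_0]$,
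\begin{equation}\label{Hmean}
c\,u(x,t)\le\int_{\R^n}u(x_0+ry,\tau)\,w(y)\,dy\le C\,u(x,t).
\end{equation}
\end{theorem}

The second theorem determines all families of symmetric stable operators of a given order for which \eqref{Hpos} holds. We write $L^\sigma$ for the operator with spectral measure $\sigma$ and coefficient $a\equiv1$.

\begin{theorem}[Sharp condition on the kernels]\label{sharp}
Let $\mathcal S$ be a nonempty family of spectral measures. The following are equivalent.
\begin{itemize}
\item[(i)] Inequality \eqref{Hpos} holds, with one constant, for all $r,x_0,t_0$ and all nonnegative viscosity solutions of
\[
\inf_{\sigma\in\mathcal S}L^\sigma u\le\partial_tu\le\sup_{\sigma\in\mathcal S}L^\sigma u\quad\text{in }\R^n\times(t_0-2r^\alpha,t_0].
\]
\item[(ii)] There is a $\Lambda\ge1$ such that $\sigma''\le\Lambda\sigma'$ for all $\sigma',\sigma''\in\mathcal S$.
\end{itemize}
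\end{theorem}

The third theorem is an estimate of Li--Yau type. It needs neither convexity of the equation nor regularity of the kernels.

\begin{theorem}[Differential Harnack inequality]\label{LiYau}
Assume \textup{(H1)} or \textup{(H2)}, and let $Iu=\inf_i\sup_jL_{a_{ij}}u$ for some family $a_{ij}\in\A$. If $u\ge0$ is a viscosity solution of $\partial_tu=Iu$ in $\R^n\times(0,T]$, then $u$ is of class $C^1$ there, and
\[
t^{\frac1{2s}}|\nabla u(x,t)|+t\,|\partial_tu(x,t)|\le C\,u(x,t).
\]
\end{theorem}

Our starting point is the work of Str\"omqvist \cite{Str}. He proved a Harnack inequality with time lag for global solutions of equations in divergence form, with kernels comparable to $|x-y|^{-n-2s}$. Referring to \cite{BSV}, he suggested that the lag is unnecessary. He also pointed to the results of Bogdan and Sztonyk as an obstruction to more general kernels. Kassmann and Weidner \cite{KW} extended the inequality to local solutions. Liao and Weidner \cite{LW} removed the lag for global solutions, and showed that it cannot be removed for local ones. Their theorem is the closest predecessor of Theorem \ref{Harnack}. It concerns the same kernels as \cite{Str}, and its proof uses energy estimates and heat kernel bounds, which are not available for \eqref{maineq}.

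In nondivergence form, Harnack's inequality with a lag is due to Chang-Lara and D\'avila \cite{CLD}, again for kernels comparable to the isotropic one. Schwab and Silvestre \cite{SS} proved H\"older estimates for kernels bounded below on a set of positive density in every annulus.

For general $\sigma$, Harnack's inequality is false for solutions in a ball, even stationary ones with $a\equiv1$. Bogdan and Sztonyk \cite{BS} characterized the measures for which it holds, and Bass and Chen \cite{BC} showed that it fails for the measure in \eqref{axes}. Theorem \ref{Harnack} shows that this obstruction disappears when the equation holds in the whole space. For the measure in \eqref{axes}, two-sided heat kernel bounds are known in divergence form \cite{KKK}, and in nondivergence form with H\"older coefficients \cite{KR}. Such bounds give \eqref{Hpos} for solutions represented by the kernel. A Li--Yau inequality for the fractional heat equation was derived from its heat kernel in \cite{WZ}. We know of no earlier Harnack inequality for nondivergence equations with singular kernels and measurable coefficients.

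The main step of our proof is to show that, for global solutions, a H\"older estimate implies Harnack's inequality. It rests on the inequality
\[
\pi^{*(n+1)}\le C\pi^{*n},
\]
which says that $n+1$ large jumps are never much more efficient than $n$. As a consequence, the weight $w$ controls solutions from above and from below. It takes the place of the weight of Bonforte and V\'azquez \cite{BV} that is used in \cite{Str}.

The H\"older estimate is an auxiliary result here. Under (H2) it is essentially contained in \cite{SS}. Under (H1) we have not found a statement that covers our class, and we include a proof. As in Fabes and Stroock \cite{FS}, we estimate the Green measure, which solves the adjoint equation. The reason for its absolute continuity is related to the theorem of De Philippis and Rindler \cite{DPR}. See \cite{ABP,JX,Kin} for recent work on Aleksandrov--Krylov estimates for jump operators.

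We do not treat the case where both (H1) and (H2) fail. Also, the constants cannot stay bounded in the local limit $s\to1$, since \eqref{Hpos} is false for the heat equation.

\subsection{Outline of the paper}

Section \ref{prel} contains the estimates for the weight and the barriers built from it. In Section \ref{sec_green} we bound the entropy of Green measures and deduce an estimate in measure. Section \ref{sec_holder} turns this into a H\"older estimate, by the method of Krylov and Safonov \cite{KS}. Theorems \ref{Harnack}--\ref{LiYau} are proved in Section \ref{sec_harnack}.

\section{Preliminaries and tools}\label{prel}

\subsection{Viscosity solutions}\label{visc}

Let $\Omega=B\times(t_1,t_2]$, where $B$ is a ball or $\R^n$.

\begin{definition}
A function $v$ is a supersolution in $\Omega$ if the following holds. Suppose that $\phi$ is $C^2$ in $x$ and $C^1$ in $t$, and touches $v$ from below at $(x,t)\in\Omega$ in $B_\e(x)\times(t-\e,t]$. Then
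\[
\partial_t\phi(x,t)\ge M^-\tilde\phi(x),
\]
where $\tilde\phi$ equals $\phi(\cdot,t)$ in $B_\e(x)$ and $v(\cdot,t)$ elsewhere. We call $u$ a subsolution if $-u$ is a supersolution, and a solution if it is both.
\end{definition}

Viscosity solutions of other equations are defined in the same way. The classes just defined are invariant under translations and under the scaling $(x,t)\mapsto(rx,r^\alpha t)$. A \emph{barrier} is a function $\phi$ such that $\phi,\partial_t\phi,\nabla\phi,D^2\phi$ are continuous and satisfy \eqref{growth}. We use three standard facts, see \cite{CS,CLD}.

\begin{itemize}
\item[(V1)] Let $v$ be a supersolution in $\Omega$ and $\phi$ a barrier with $\partial_t\phi\le M^-\phi$ in $\Omega$. If $\phi\le v$ in $(\R^n\times[t_1,t_2])\setminus\Omega$, then $\phi\le v$ in $\Omega$.
\item[(V2)] If $v$ is a supersolution and $\Phi$ is a barrier with $\partial_t\Phi\ge M^+\Phi$, then $v+\Phi$ is a supersolution.
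\item[(V3)] If $u_1,u_2$ solve $\partial_tu=Iu$ in a strip, with $I$ as in Theorem \ref{LiYau}, then $u_1-u_2$ is a solution of \eqref{extremal}.
\end{itemize}

The proofs do not need $\nu$ to have a density. For (V1) one subtracts $\e e^{Ct}(1+|x|^2)^{\beta'/2}$ from $\phi$, with $\beta'<\alpha$ close to $\alpha$. Fact (V2) follows from $M^-(v+\Phi)\le M^-v+M^+\Phi$. For (V3) one doubles the variables, with test function $\phi$ and penalization $(|x-y|^2+|t-\tau|^2)/\e$. At a maximum point,
\[
\Delta_hu_1(x,t)-\Delta_hu_2(y,\tau)\le\Delta_h\phi(x,t)\quad\text{for all }h.
\]
This is used for $|h|\ge r$, while the region $|h|<r$ contributes $O(r^{2-\alpha}/\e)$. One then lets $r\to0$ and $\e\to0$.

\subsection{Estimation of the weight}

\begin{lemma}\label{lemma_jumps}
As measures, $\pi^{*(n+1)}\le C\pi^{*n}$ and $\omega\,dx\le C\pi^{*n}$.
\end{lemma}

\begin{proof}
Let $g(r)=(1+|r|)^{-1-\alpha}$ on $\R$, and let $G_\theta$ be the image of $g(r)\,dr$ under $r\mapsto r\theta$. Since $\sigma$ is even, $\pi=\frac12\int G_\theta\,\sigma(d\theta)$.

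Given $\theta_0,\dots,\theta_n\in S^{n-1}$, choose $\lambda_0,\dots,\lambda_n$, not all zero, with $\sum_j\lambda_j\theta_j=0$. For each $i$ with $\lambda_i\ne0$ let
\[
\Omega_i=\{r\in\R^{n+1}:\ |r_i/\lambda_i|\le|r_j/\lambda_j|\text{ whenever }\lambda_j\neq0\}.
\]
These sets cover $\R^{n+1}$. On $\Omega_i$ we keep the variable $r_i$ and put $r_j'=r_j-r_i\lambda_j/\lambda_i$ for $j\ne i$. This substitution has Jacobian one, and
\[
\sum_jr_j\theta_j=\sum_{j\ne i}r_j'\theta_j,\qquad |r_j'|\le2|r_j|.
\]
Thus $g(r_j)\le2^{1+\alpha}g(r'_j)$. For every Borel function $f\ge0$ we get
\[
\int_{\Omega_i}f\Big(\sum_jr_j\theta_j\Big)\prod_jg(r_j)\,dr
\le2^{N}\|g\|_{L^1}\int_{\R^n}f\Big(\sum_{j\ne i}r_j'\theta_j\Big)\prod_{j\ne i}g(r_j')\,dr'.
\]
Hence $G_{\theta_0}*\dots*G_{\theta_n}$ is at most $C$ times the sum of the $n+1$ convolutions obtained by omitting one factor. The constant does not depend on the directions. Integration with respect to $\sigma^{\otimes(n+1)}$ gives the first inequality.

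For the second, take $n$ linearly independent points of the support of $\sigma$ and small caps $S_1,\dots,S_n$ around them. If $\theta_i\in S_i$, the coordinates of $x$ in the basis $\theta_1,\dots,\theta_n$ are bounded by $C|x|$. So $G_{\theta_1}*\dots*G_{\theta_n}$ has a density bounded below by $c(1+|x|)^{-N}$. We integrate over $S_1\times\dots\times S_n$.
\end{proof}

Throughout the paper we let
\[
\psi(x)=(1-|x|^2)_+^3.
\]

\begin{lemma}\label{lemma_weight}
We have $c\,\omega\le w\le C\,\pi^{*2n}*\psi$. If $U\ge0$ satisfies \eqref{growth}, then $F=w*U$ is smooth, satisfies \eqref{growth}, and
\begin{gather}
|\nabla F|+|D^2F|\le CF,\qquad F(x+y)\le CF(x)\quad\text{for }|y|\le4,\label{slow}\\
\pi*F\le CF,\qquad cF\le w*F\le CF,\qquad M^+F\le CF.\label{sub}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma_jumps}, $w\ge c\,\omega*\omega\ge c\,\omega$. Moreover $\omega\le C\psi*\omega\le C\psi*\pi^{*n}$, which gives the upper bound for $w$. The measures $\pi$ and $\omega\,dx$ have finite moments of every order less than $\alpha$, so $F$ satisfies \eqref{growth}. The bounds \eqref{slow} hold for $\omega$ and are preserved by convolution with nonnegative measures.

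Lemma \ref{lemma_jumps} gives $\pi*w\le Cw$, and then $w*w\le C\pi^{*2n}*w\le Cw$. The inequality $w*F\ge cF$ follows from \eqref{slow}. Finally, in $M^+F$ the region $|h|<1$ is controlled by \eqref{slow}, and on $|h|\ge1$ we have $\nu\le C\pi$.
\end{proof}

\subsection{Barriers}

\begin{lemma}\label{lemma_bump}
If $(2\Lambda)^{-1}\le a(h)\le\Lambda$, then $L_a\psi\ge-C\psi$ in $\R^n$. Moreover,
\begin{equation}\label{bump}
M^-\psi\ge-C_0\psi+\Lambda^{-1}\pi*\psi
\end{equation}
for a constant $C_0=C_0(n,s,\Lambda,\sigma)$.
\end{lemma}

\begin{proof}
If $|x|\ge1$ then $\Delta_h\psi(x)\ge0$. Let $|x|<1$ and $d=1-|x|^2$. Since $y_+^3\ge1+3(y-1)$,
\[
\Delta_h\psi(x)\ge-\min\{2,\,6|h|^2/d\}\,\psi(x),\quad\text{so}\quad\int(\Delta_h\psi(x))_-\,\nu(dh)\le Cd^{-\alpha/2}\psi(x).
\]
This suffices when $d$ is bounded below.

Since $\sigma$ is even and not supported in a hyperplane, there is a $\kappa>0$ such that $\sigma\{\theta:x\cdot\theta\le-\kappa\}\ge\kappa$ whenever $1/2\le|x|\le1$. For such $\theta$, for small $d$ and for $2d/\kappa\le r\le4d/\kappa$, we have $1-|x+r\theta|^2\ge d+\kappa r\ge3d$. Hence $\Delta_{r\theta}\psi(x)\ge\psi(x)$, and
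\[
\int(\Delta_h\psi(x))_+\,\nu(dh)\ge cd^{-\alpha}\psi(x).
\]
For small $d$ this dominates the negative part, and the first claim follows.

To get \eqref{bump}, note that $\pi\le\nu$. For $a\in\A$ apply the first claim to the measure $a\nu-\pi/(2\Lambda)$, and use $\int\Delta_h\psi\,d\pi=2(\pi*\psi-|\pi|\psi)$.
\end{proof}

The next two lemmas propagate upper and lower bounds, with the same weight.

\begin{lemma}\label{lemma_upper}
Let $u$ be a subsolution in $\R^n\times(t_1,t_2]$ and let $U(x)=\sup_{B_1(x)}u_+(\cdot,t_1)$. For a suitable constant $C$, the function
\[
\Phi(x,t)=Ce^{C(t-t_1)}\,w*U(x)
\]
is a barrier with $\partial_t\Phi\ge M^+\Phi$, and $u\le\Phi$.
\end{lemma}

\begin{proof}
The differential inequality follows from \eqref{sub}. Since $u(x,t_1)\le U(y)$ for $y\in B_1(x)$ and $w\ge c$ in $B_1$, we have $u\le\Phi$ at time $t_1$. Now apply (V1) to $-u$.
\end{proof}

\begin{lemma}\label{lemma_lower}
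Let $v\ge0$ in $\R^n\times[0,T]$.
\begin{itemize}
\item[(a)] If $v$ is a supersolution in $\R^n\times(0,T]$ and $V(x)=\inf_{B_1(x)}v(\cdot,0)$, then
\[
v(\cdot,t)\ge c\,w*V\quad\text{for }1/4\le t\le\min\{2,T\}.
\]
\item[(b)] If $v$ is a supersolution in $\R^n\times(0,T]$, $r^\alpha\le\min\{1,T\}$, and $v(\cdot,0)\ge1$ in $B_r$, then $v(\cdot,r^\alpha)\ge cr^N$ in $B_4$.
\item[(c)] For each $K\ge1$ there are $R_K,c_K>0$ with the following property. If $v$ is a supersolution in $B_{R_K}\times(0,T]$ and $v(\cdot,0)\ge1$ in $B_1$, then $v(x,t)\ge c_K$ for $|x|\le K$ and $1/K\le t\le\min\{K,T\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let
\[
\Psi(\cdot,t)=e^{-C_0t}\sum_{k=0}^\infty\frac{(t/\Lambda)^k}{k!}\,\pi^{*k}*\psi.
\]
Each $L_a$ commutes with convolution, so \eqref{bump} gives
\[
M^-\Psi\ge-C_0\Psi+\Lambda^{-1}\pi*\Psi=\partial_t\Psi.
\]
Also $\Psi(\cdot,0)=\psi$. The term $k=2n$ and Lemma \ref{lemma_weight} show that $\Psi\ge c(K)\,w\ge c'(K)\,\omega$ for $1/K\le t\le K$.

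For (a), observe that $\psi*V\le Cv(\cdot,0)$, and compare $v$ with $c\,\Psi(\cdot,t)*V$. For (b), compare $v$ with $\Psi(x/r,t/r^\alpha)$ and use $\omega(x/r)\ge cr^N$ in $B_4$.

For (c), let $2c_K$ be the minimum of $\Psi$ on $\overline B_K\times[1/K,K]$. As $|x|\to\infty$, $\Psi$ tends to zero uniformly for $t\le K$. Choose $R_K$ so that $\Psi\le c_K$ for $|x|\ge R_K$ and $t\le K$, and compare $v$ with $\Psi-c_K$.
\end{proof}

\section{An estimate in measure}\label{sec_green}

Until the last lemma of this section we assume (H1). Let $\T=\R^n/4\mathbb Z^n$ and $X=\T\times[0,1]$. Functions on $\T$ are identified with periodic functions on $\R^n$. We put
\[
L_\theta\phi=\int_0^\infty\Delta_{r\theta}\phi\;r^{-1-\alpha}dr,
\quad\text{so that}\quad
M^+\phi=\sup_{a\in\A}\int a(\theta)L_\theta\phi\;\sigma(d\theta).
\]
Let $\mathcal K$ be the set of triples $(\mu,m,\mathfrak n)$ in which $\mu$ is a probability measure on $\T$, $m$ is a probability measure on $X$, and $\mathfrak n$ is a measure on $X\times S^{n-1}$ with
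\[
\Lambda^{-1}m\otimes\sigma\le\mathfrak n\le\Lambda\,m\otimes\sigma.
\]
This set is convex and weak-$*$ compact. We call $m$ a \emph{Green measure} with pole $x_0\in\T$ if it belongs to a triple in $\mathcal K$ such that
\begin{equation}\label{adjoint}
\int\partial_t\Theta\,dm-\int L_\theta\Theta\,d\mathfrak n=\Theta(x_0,1)-\int\Theta(\cdot,0)\,d\mu
\quad\text{for all }\Theta\in C^\infty(X).
\end{equation}

\subsection{Logarithmic estimates}

\begin{lemma}\label{lemma_entropy}
If $m$ is a Green measure, $f\in C(X)$, $0\le f\le1$ and $K>1$, then
\[
\int f\,dm\le K\int_Xf\,dx\,dt+\frac C{\log K}.
\]
\end{lemma}

\begin{proof}
Taking $\Theta=\Theta(t)$ in \eqref{adjoint} shows that $m=m_t\,dt$ with probability measures $m_t$. Write $\mathfrak n=a_\theta(x,t)\,m\otimes\sigma$, where $\Lambda^{-1}\le a_\theta\le\Lambda$. Let $\Gamma_\tau$ be the Gaussian heat kernel of $\R^n$ at time $\tau$, and define
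\[
\rho_\tau=\Gamma_\tau*m_t,\qquad b_{\tau,\theta}=\frac{\Gamma_\tau*(a_\theta m_t)}{\rho_\tau}\in[\Lambda^{-1},\Lambda],\qquad H(\rho)=\int_\T\rho\log\rho\,dx.
\]
The dependence on $t$ is suppressed. We shall prove that
\begin{equation}\label{LlogL}
\int_0^1H(\rho_\tau)\,dt\le C\quad\text{for all }\tau\in(0,2].
\end{equation}
Since $f\rho\le Kf+\rho\,(\log\rho)_+/\log K$, the lemma then follows by letting $\tau\to0$.

\emph{Step 1: the equation.} Fix $\tau\le1$. By \eqref{adjoint}, $\rho=\rho_\tau$ agrees for a.e.\ $t$ with a function that is positive, smooth in $x$ and Lipschitz in $t$, and that satisfies
\[
\partial_t\rho=-\int L_\theta(b_{\tau,\theta}\,\rho)\,\sigma(d\theta),\qquad\rho(\cdot,1)=\Gamma_\tau*\delta_{x_0}.
\]
Multiply by $1+\log\rho$, and use $\int_\T\varphi_1\Delta_h\varphi_2=-\int_\T D_h\varphi_1D_h\varphi_2$ and $H\ge-C$. With $\theta=h/|h|$ we obtain
\[
\int_0^1\!\!\int_{\R^n}\!\int_\T D_h(b_{\tau,\theta}\,\rho)\,D_h\log\rho\;dx\,\nu(dh)\,dt\le C(1+|\log\tau|).
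\]
Let $\rho'\ge\rho>0$ and $b,b'\in[\Lambda^{-1},\Lambda]$ be numbers, and put $l=\log(\rho'/\rho)$. Then $\rho l\le\rho'-\rho$ and $(\rho'-\rho)l\ge4(\sqrt{\rho'}-\sqrt\rho)^2$. By Young's inequality,
\[
(b'\rho'-b\rho)\,l=b'(\rho'-\rho)\,l+(b'-b)\rho\,l\ge\frac2\Lambda\big(\sqrt{\rho'}-\sqrt\rho\big)^2-\frac\Lambda2\,\rho\,(b'-b)^2.
\]
Consequently
\begin{equation}\label{step1}
\int_0^1\E(\tau)\,dt\le C(1+|\log\tau|)+C\int_0^1\!\!\int_{\R^n}\mathcal R(\tau,h)\,\nu(dh)\,dt,
\end{equation}
where
\begin{align*}
\E(\tau)&=\int_{\R^n}\!\int_\T\big(D_h\sqrt{\rho_\tau}\big)^2dx\,\nu(dh),\\
\mathcal R(\tau,h)&=\int_\T\min\{\rho_\tau(x),\rho_\tau(x+h)\}\,\big(D_hb_{\tau,\theta}(x)\big)^2dx.
\end{align*}

\emph{Step 2: the errors are summable over the scales.} Fix $t$ and $\theta$, write $b_\tau=b_{\tau,\theta}$, and let $J(\tau)=\int_\T\rho_\tau b_\tau^2\,dx$. Then $0\le J\le\Lambda^2$. Expanding the square gives, for $\lambda>0$,
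\begin{equation}\label{variance}
\int_\T\int_{\R^n}\Gamma_\lambda(z)\,\rho_\tau(x)\,\big(b_\tau(x)-b_{\tau+\lambda}(x+z)\big)^2dz\,dx=J(\tau)-J(\tau+\lambda).
\end{equation}
In particular $J$ is nonincreasing. Let $h=r\theta$ and $\lambda=r^2$. We have
\[
(D_hb_\tau(x))^2\le2\big(b_\tau(x)-b_{\tau+\lambda}(x+z)\big)^2+2\big(b_\tau(x+h)-b_{\tau+\lambda}(x+z)\big)^2.
\]
Multiply by $\min\{\rho_\tau(x),\rho_\tau(x+h)\}\min\{\Gamma_\lambda(z),\Gamma_\lambda(z-h)\}$ and integrate in $z$ and $x$. The integral of the second minimum is a positive absolute constant, so \eqref{variance} yields
\[
\mathcal R(\tau,r\theta)\le C\big(J(\tau)-J(\tau+r^2)\big).
\]
By (H1), the function $J$ does not depend on $r$. Therefore
\begin{align*}
\int_0^1\tau^{\frac\alpha2-1}\int_0^\infty\mathcal R(\tau,r\theta)\,\frac{dr}{r^{1+\alpha}}\,d\tau
&\le C\int_0^\infty(-J'(y))\int_0^y\tau^{\frac\alpha2-1}(y-\tau)^{-\frac\alpha2}\,d\tau\,dy\\
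&\le C,
\end{align*}
because the inner integral on the right is finite and independent of $y$. Together with \eqref{step1}, this gives
\begin{equation}\label{step2}
\int_0^1\!\!\int_0^1\tau^{\frac\alpha2-1}\E(\tau)\,d\tau\,dt\le C.
\end{equation}

\emph{Step 3: the entropy.} Let $q=\sqrt{\rho_\tau}$ and $\bar q=\Gamma_\tau*q$. The symbol of $-L^\sigma$ is comparable to $|\xi|^\alpha$, so $\E(\tau)$ is comparable to $\sum_\xi|\xi|^\alpha|\hat q(\xi)|^2$. By Parseval's identity,
\[
\|q(\cdot-z)-\bar q\|_{L^2(\T)}^2\le C\big(|z|^\alpha+\tau^{\alpha/2}\big)\,\E(\tau).
\]
Since $\nabla\Gamma_\tau$ has integral zero,
\[
\nabla\rho_{2\tau}(x)=\int\nabla\Gamma_\tau(z)\,\big(q(x-z)-\bar q(x)\big)\big(q(x-z)+\bar q(x)\big)\,dz.
\]
We also have $\int\Gamma_\tau(z)(q(x-z)+\bar q(x))^2dz\le4\rho_{2\tau}(x)$. Thus the Cauchy--Schwarz inequality gives
\[
\int_\T\frac{|\nabla\rho_{2\tau}|^2}{\rho_{2\tau}}\,dx\le4\int\frac{|\nabla\Gamma_\tau(z)|^2}{\Gamma_\tau(z)}\,\|q(\cdot-z)-\bar q\|_{L^2(\T)}^2\,dz\le C\tau^{\frac\alpha2-1}\E(\tau).
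\]
Finally $\frac d{d\tau}H(\rho_\tau)=-\int_\T|\nabla\rho_\tau|^2/\rho_\tau$ and $H(\rho_2)\le C$. Hence \eqref{step2} implies \eqref{LlogL}.
\end{proof}

By duality, the lemma produces barriers.

\begin{proposition}\label{prop_barrier}
For each $\e>0$ there is an $\eta>0$ with the following property. If $x_0\in\T$, $f\in C(X)$, $0\le f\le1$ and $\int_Xf\le\eta$, then there is a nonnegative $\Theta\in C^\infty(X)$ such that
\[
\partial_t\Theta-M^+\Theta\ge f\quad\text{in }X,\qquad\Theta(x_0,1)\le\e.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lemma_entropy} we can choose $\eta$ so that $\int f\,dm\le\e/2$ for all Green measures. For $\Theta\in C^\infty(X)$ and $(\mu,m,\mathfrak n)\in\mathcal K$ let
\[
\mathcal F=\Theta(x_0,1)-\int\Theta(\cdot,0)\,d\mu+\int(f-\partial_t\Theta)\,dm+\int L_\theta\Theta\,d\mathfrak n.
\]
This is affine and continuous in each of the two arguments, and $\mathcal K$ is convex and compact. By the minimax theorem \cite{Sion}, $\inf_\Theta\max_{\mathcal K}\mathcal F=\sup_{\mathcal K}\inf_\Theta\mathcal F$. The infimum on the right equals $\int f\,dm$ if \eqref{adjoint} holds, and $-\infty$ otherwise. So there is a $\Theta_0$ with
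\[
\max_{\mathcal K}\mathcal F=\Theta_0(x_0,1)-\min_\T\Theta_0(\cdot,0)+\kappa\le\e,
\qquad\kappa:=\max_X\big(f-\partial_t\Theta_0+M^+\Theta_0\big).
\]
Take $\Theta=\Theta_0-\min_\T\Theta_0(\cdot,0)+\kappa t$. It is nonnegative by the maximum principle.
\end{proof}

\subsection{Positivity from a set of almost full measure}

\begin{lemma}\label{lemma_full}
Assume \textup{(H1)} or \textup{(H2)}. There are constants $\eta,c>0$ such that the following holds. If $v\ge0$ in $\R^n\times[0,1]$, $v$ is a supersolution in $B_1\times(0,1]$, and
\[
|\{v<1\}\cap(B_2\times(0,1))|\le\eta,
\]
then $v(\cdot,1)\ge c$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Fix $x_0\in B_{1/2}$ and a small constant $c_1\in(0,1/2)$, to be chosen. We shall construct $\Theta\ge0$ with $\Theta(x_0,1)\le c_1/6$ and show that
\[
v\ge\phi:=c_1t\,\psi-\Theta.
\]
This suffices, since $\psi(x_0)\ge1/3$. Note that $\phi\le0$ at $t=0$ and outside $B_1$. If the claim fails, then $\phi$ minus a positive constant touches $v$ from below at some $(x,t)\in B_1\times(0,1]$, and $v(x,t)\le c_1$.

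Under (H1), let $\zeta\in C_c(B_2)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ in $B_1$. Let $f$ be the periodic extension of $\zeta(1-v)_+$. Take $\Theta$ and $\eta$ from Proposition \ref{prop_barrier}, with $\e=c_1/6$. At the contact point $f\ge1/2$, so Lemma \ref{lemma_bump} gives
\[
0\le\partial_t\phi-M^-\phi\le Cc_1-f\le Cc_1-1/2.
\]
This is impossible if $c_1$ is small.

Under (H2), there is a nonzero even measure $\mu\le\nu$, supported in $B_1\setminus B_{1/2}$, with a bounded density. For $x\in B_1$,
\[
\mu*v(x,t)\ge|\mu|-C_1\int_{B_2}(1-v(y,t))_+\,dy.
\]
Let $\Theta(t)=C_1\Lambda^{-1}\int_0^t\int_{B_2}(1-v)_+$, which is at most $c_1/6$ if $\eta$ is small. At the contact point we split $a\nu=(a\nu-\mu/(2\Lambda))+\mu/(2\Lambda)$. We apply the first part to $\phi$, using Lemma \ref{lemma_bump}, and the second part to $v$. This gives
\[
c_1-\Theta'\ge-Cc_1+\Lambda^{-1}\big(\mu*v-|\mu|v\big)\ge-Cc_1+\frac{|\mu|}{2\Lambda}-\Theta',
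\]
which is again impossible if $c_1$ is small.
\end{proof}

\section{H\"older continuity}\label{sec_holder}

From now on we assume (H1) or (H2). They enter only through Lemma \ref{lemma_full}. The two proofs below follow the standard pattern, compare \cite{KS,CLD,SS}.

\begin{lemma}\label{lemma_growth}
There are constants $R\ge\sqrt n$ and $c_0\in(0,1)$ such that the following holds. Suppose that $v\ge0$ in $\R^n\times[0,4]$, that $v$ is a supersolution in $B_R\times(0,4]$, and that $v\ge1$ on at least half of $[0,1)^n\times[0,1)$. Then $v\ge c_0$ in $B_1\times[3,4]$.
\end{lemma}

\begin{proof}
A \emph{cell} of generation $k\ge0$ is the product of a dyadic subcube of $[0,1)^n$ of side $2^{-k}$ and a dyadic interval in $[0,\infty)$ of length $2^{-\lceil\alpha k\rceil}$. For $k\ge1$ it lies in a unique cell of generation $k-1$, its parent. For a cell $P=S\times[\tau,\tau+b)$ put $P^\ell=S\times[\tau+b,\tau+(\ell+1)b)$. For any family of cells,
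\begin{equation}\label{stack}
\Big|\bigcup P\Big|\le\frac{\ell+1}{\ell}\Big|\bigcup P^\ell\Big|.
\end{equation}
To see this, fix $x$ and consider a component, of length $l$, of the section of $\bigcup P^\ell$ at $x$. Each $P$ contributing to this component has duration at most $l/\ell$. So its section lies in the component extended backwards by $l/\ell$.

A cell of generation $k$ contains, in the first half of its time interval, a cylinder $B_{2r}(x)\times(t,t+r^\alpha)$ with $r=4^{-1-1/\alpha}2^{-k}$. By Lemma \ref{lemma_full} there is an $\eta_1\in(0,1)$ with the following property. If the cell lies in $\{t<2\}$, and $v\ge\lambda$ on a proportion $1-\eta_1$ of it, then
\begin{equation}\label{ball}
v(\cdot,t+r^\alpha)\ge c\lambda\quad\text{in }B_{r/2}(x).
\end{equation}
Fix $\ell$ so that $\kappa=\ell/((\ell+1)(1-\eta_1))>1$. Suppose $k\ge1$ and let $P$ be the parent of the cell. If $R$ is large, \eqref{ball} and Lemma \ref{lemma_lower}(c) give
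\begin{equation}\label{onstack}
v\ge c_1\lambda\quad\text{in }P^\ell\cap\{t\le4\}
\end{equation}
for a constant $c_1\in(0,1)$.

Choose $j_0$ with $\kappa^{j_0}>4$, and then $k_0$ with $(\ell+1)2^{-\lceil\alpha k_0\rceil}\le1/j_0$. For $0\le j\le j_0$ let
\[
A_j=\{v\ge c_1^j\}\cap\big([0,1)^n\times[0,1+j/j_0)\big).
\]
Call a cell $j$-dense if $A_j$ fills at least a proportion $1-\eta_1$ of it. Suppose that for every $j<j_0$ no cell of generation at most $k_0$ is $j$-dense. By differentiation, the maximal $j$-dense cells cover almost all of $A_j$. Their parents $P$ are not $j$-dense, and any two cells are nested or disjoint, so $|A_j|\le(1-\eta_1)|\bigcup P|$. By \eqref{onstack} and the choice of $k_0$, each $P^\ell$ is contained in $A_{j+1}$. Now \eqref{stack} gives $|A_{j+1}|\ge\kappa|A_j|$. This contradicts $|A_0|\ge1/2$ and $|A_{j_0}|\le2$.

Hence \eqref{ball} holds with $\lambda=c_1^{j_0}$ for some cell of generation at most $k_0$. After enlarging $R$, we conclude by Lemma \ref{lemma_lower}(c).
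\end{proof}

\begin{proposition}\label{prop_holder}
There is a $\gamma=\gamma(n,s,\Lambda,\sigma)\in(0,1)$ such that every solution $u$ in $B_1\times(-1,0]$ satisfies
\[
|u(x,t)-u(0,0)|\le CA\,\big(|x|+|t|^{1/\alpha}\big)^\gamma\quad\text{in }Q_1(0,0),
\]
where
\[
A=\sup_{B_2\times[-1,0]}|u|+\sup_{Q_1(0,0)}\int_{|h|\ge1}|u(x+h,t)|\,\nu(dh).
\]
\end{proposition}

\begin{proof}
We may assume $A=1/2$. Let $\vartheta\in(0,1)$ be small, to be chosen, and let $\gamma\le\alpha/2$ be so small that $\vartheta^\gamma\ge1-c_0/4$. It suffices to find nested intervals $I_k$ of length $\vartheta^{\gamma k}$ that contain the values of $u$ on $Q_{\vartheta^k}(0,0)$. We take $I_0=[-1/2,1/2]$.

Suppose that $I_0,\dots,I_k$ have been found. Put $\varrho=\vartheta^k$, $r=\vartheta\varrho$ and $v=(u-\min I_k)/|I_k|$. Replacing $u$ by $-u$ if necessary, we may assume that $v\ge1/2$ on at least half of $[0,r)^n\times[-4r^\alpha,-3r^\alpha)$. For $-\varrho^\alpha\le t\le0$ we have $v\ge0$ in $B_\varrho$, and the induction hypothesis gives
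\[
v_-(y,t)\le\vartheta^{-\gamma}(|y|/\varrho)^\gamma\le2(|y|/\varrho)^{\alpha/2}\quad\text{for }\varrho\le|y|<2.
\]
We use this for $|h|<1$, and the bound $v_-\le\varrho^{-\gamma}(|u|+1/2)$ for $|h|\ge1$. It follows that
\[
2\Lambda\int v_-(x+h,t)\,\nu(dh)\le C_2\varrho^{-\alpha}\quad\text{for }x\in B_{\varrho/2},
\]
with $C_2$ independent of $k$ and $\vartheta$. Hence
\[
2\big(v_++C_2\varrho^{-\alpha}(t+4r^\alpha)\big)
\]
is a nonnegative supersolution in $B_{\varrho/2}\times(-4r^\alpha,0]$.

Choose $\vartheta$ so that $R\vartheta\le1/2$, $4\vartheta^\alpha<1$ and $4C_2\vartheta^\alpha\le c_0/4$. Lemma \ref{lemma_growth}, at scale $r$, then gives $v\ge c_0/4$ in $Q_r(0,0)$. This provides $I_{k+1}$.
\end{proof}

\begin{corollary}\label{cor_holder}
Let $F$ be as in Lemma \ref{lemma_weight} and let $0<\varrho\le1$. If $u$ is a solution in $\R^n\times(t-\varrho^\alpha,t]$ and $|u|\le F$ there, then for $(y,\tau)\in Q_\varrho(x,t)$,
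\[
|u(y,\tau)-u(x,t)|\le C\Big(\frac{|x-y|+|t-\tau|^{1/\alpha}}{\varrho}\Big)^\gamma F(x).
\]
\end{corollary}

\begin{proof}
By \eqref{slow} and \eqref{sub}, for $y\in B_{2\varrho}(x)$,
\[
F(y)+\varrho^\alpha\int_{|h|\ge\varrho}F(y+h)\,\nu(dh)\le CF(y)+C\,\pi*F(y)\le CF(x).
\]
Now apply Proposition \ref{prop_holder} at scale $\varrho$.
\end{proof}

\section{The Harnack inequality}\label{sec_harnack}

\subsection*{Proof of Theorem \ref{Harnack}}

\begin{proof}
By translation and scaling we may assume that $x_0=0$, $r=1$ and $t_0=2$. Let $\Phi$ be the barrier of Lemma \ref{lemma_upper} for the subsolution $-u$, with $t_1=0$. Then $u_-\le\Phi$ and
\begin{equation}\label{Phitail}
\Phi\le C\tail(u_-;0,1,0)\quad\text{in }Q=B_1\times[1,2].
\end{equation}
By (V2), $v=u+2\Phi$ is a supersolution, and $v\ge|u|$. For $k\ge0$ define
\[
\tau_k=2^{-k-2},\qquad U_k(x)=\sup_{B_1(x)}|u(\cdot,\tau_k)|,\qquad F_k=w*U_k,
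\]
and let $V(x)=\inf_{B_1(x)}v(\cdot,3/4)$. Lemma \ref{lemma_upper}, applied to $u$ and $-u$, and Lemma \ref{lemma_lower}(a) give
\begin{align}
|u(x,t)|&\le CF_k(x)&&\text{for }\tau_k\le t\le2,\label{above}\\
v(x,t)&\ge c\,w*V(x)&&\text{for }1\le t\le2.\label{below}
\end{align}
Our aim is to bound $F_0$ by $w*V$.

We claim that for every $\delta\in(0,1)$ there is a constant $C_\delta$ such that
\begin{equation}\label{claim}
U_k\le\delta F_{k+1}+C_\delta\,2^{kN/\alpha}\,V\quad\text{in }\R^n,\text{ for all }k\ge0.
\end{equation}
Fix $x$ and $x'\in B_1(x)$, and suppose that $\lambda=|u(x',\tau_k)|$ is larger than $\delta F_{k+1}(x)$. Let $\varrho^\alpha=\tau_k-\tau_{k+1}=2^{-k-3}$. By \eqref{above}, Corollary \ref{cor_holder} and \eqref{slow},
\[
|u(y,\tau_k)-u(x',\tau_k)|\le C\Big(\frac{|y-x'|}{\varrho}\Big)^\gamma\frac\lambda\delta\quad\text{for }y\in B_\varrho(x').
\]
Hence $v(\cdot,\tau_k)\ge|u(\cdot,\tau_k)|\ge\lambda/2$ in $B_{\varrho'}(x')$, where $\varrho'=c\,\delta^{1/\gamma}\varrho\le\varrho$. By Lemma \ref{lemma_lower}(b), $v\ge c\lambda(\varrho')^N$ in $B_4(x')$ at the time $\tau_k+(\varrho')^\alpha\le1/2$. Lemma \ref{lemma_lower}(a), started at that time, yields $V(x)\ge c\lambda(\varrho')^N$. Since $(\varrho')^{-N}$ is a constant depending on $\delta$ times $2^{kN/\alpha}$, this proves \eqref{claim}.

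Convolve \eqref{claim} with $w$. By \eqref{sub} there is a constant $C_3\ge1$, independent of $\delta$ and $k$, such that
\[
F_k\le C_3\delta\,F_{k+1}+C_\delta\,2^{kN/\alpha}\,w*V.
\]
Choose $\delta$ so that $C_3\delta=2^{-1-N/\alpha}$. Iterating, we find
\[
F_0\le2^{-k}F_k+2C_\delta\,w*V\quad\text{for all }k.
\]
By \eqref{growth}, $F_k(x)$ is bounded in $k$ for each $x$. Thus $F_0\le C\,w*V$. Together with \eqref{above} and \eqref{below}, this gives
\begin{equation}\label{twosided}
c\,|u(x,t)|\le F_0(x)\le C\,v(x,\tau)\quad\text{for all }x\in\R^n\text{ and }t,\tau\in[1,2].
\end{equation}
By \eqref{slow}, the values of $F_0$ in $B_1$ are comparable. Since $v\le u_++2\Phi$, inequality \eqref{Hsigned} follows from \eqref{twosided} and \eqref{Phitail}.

If $u\ge0$, then $\Phi=0$ and we obtain \eqref{Hpos}. In this case \eqref{twosided} says that $u$ is comparable to $F_0$ in all of $\R^n\times[1,2]$. As $w$ is even and $w*F_0$ is comparable to $F_0$, we get \eqref{Hmean}.
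\end{proof}

\subsection*{Proof of Theorem \ref{sharp}}

\begin{proof}
Assume (ii) and fix $\sigma\in\mathcal S$. Every member of $\mathcal S$ is of the form $a(\theta)\sigma$ with $\Lambda^{-1}\le a\le\Lambda$. So (i) follows from Theorem \ref{Harnack} under (H1).

Assume (i) and let $\sigma',\sigma''\in\mathcal S$. Denote their L\'evy measures by $\nu',\nu''$, and the convolution semigroups generated by $L^{\sigma'},L^{\sigma''}$ by $P'_t,P''_t$. For $0\le f\in C_c^\infty(\R^n\setminus\{0\})$ and $\tau>0$ put
\[
u(\cdot,t)=\begin{cases}P'_tf,&0\le t\le\tau,\\ P''_{t-\tau}P'_\tau f,&\tau<t\le2\tau.\end{cases}
\]
This function is nonnegative, bounded and smooth in $x$. Its left time derivative equals $L^{\sigma'}u$ or $L^{\sigma''}u$ at every point, so it is a solution as in (i). With $r^\alpha=\tau$ we get $u(0,2\tau)\le Cu(0,\tau)$. Divide by $\tau$ and let $\tau\to0$. Since $f(0)=0$, we obtain
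\[
\int f\,d\nu'+\int f\,d\nu''\le C\int f\,d\nu'.
\]
Hence $\nu''\le C\nu'$, that is, $\sigma''\le C\sigma'$.
\end{proof}

\subsection*{Proof of Theorem \ref{LiYau}}

\begin{proof}
The class of equations is invariant under scaling, so it suffices to consider a solution in $\R^n\times(0,2]$ and to prove the estimate near $t=2$. Since $I0=0$, the function $u$ is a solution of \eqref{extremal}. By \eqref{twosided}, $u$ is comparable to $F=F_0$ in $\R^n\times[1,2]$.

Let $e\in\R^{n+1}$ be either a spatial unit vector or the vector $(0,-1)$, and write $\mathsf D_\lambda u(z)=u(z+\lambda e)-u(z)$ for small $\lambda>0$. By (V3), $\mathsf D_\lambda u$ is a solution of \eqref{extremal}. Fix $\kappa\in(0,\gamma/2]$ such that $1/\kappa$ is not an integer. Suppose that for some integer $j\ge0$ with $j\kappa<1$, and all small $\lambda$,
\begin{equation}\label{boot}
|\mathsf D_\lambda u|\le C\lambda^{j\kappa}F
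\end{equation}
in a strip $\R^n\times[t_j,2]$ with $t_j<3/2$. This is true for $j=0$, by \eqref{slow}. Corollary \ref{cor_holder}, applied to $\lambda^{-j\kappa}\mathsf D_\lambda u$, gives
\[
|\mathsf D_\lambda^2u|\le C\lambda^{(j+1)\kappa}F
\]
in a slightly shorter strip.

We now argue as in \cite[Lemma 5.6]{CC}. Iterate the identity $\mathsf D_\lambda=\frac12\mathsf D_{2\lambda}-\frac12\mathsf D_\lambda^2$ until the step $2^i\lambda$ reaches a fixed small size. This gives
\[
|\mathsf D_\lambda u|\le C\lambda2^{-i}\lambda^{-1}F+C\sum_{l<i}2^{-l}(2^l\lambda)^{(j+1)\kappa}F\le C\lambda^{\min\{(j+1)\kappa,\,1\}}F.
\]
Thus either \eqref{boot} holds with $j+1$ in place of $j$, or $|\mathsf D_\lambda u|\le C\lambda F$. After at most $1/\kappa+1$ steps the latter holds in $\R^n\times[3/2,2]$.

One more application of Corollary \ref{cor_holder} shows that the quotients $\lambda^{-1}\mathsf D_\lambda u$ are locally equicontinuous in $\R^n\times[7/4,2]$. Therefore $u$ is $C^1$ there, and
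\[
|\nabla u|+|\partial_tu|\le CF\le Cu.\qedhere
\]
\end{proof}

\end{document}
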